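\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Proof of Critical Exponent Rigidity]{A Short Proof of Critical Exponent Rigidity for $\Theta$-positive Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yao showed that the critical exponent of a root $\alpha\in\Theta$ is at most one for every $\Theta$-positive representation of a non-elementary Fuchsian group, and that among geometrically finite groups the value one characterizes lattices. We give a short proof of this theorem. Abelianizing a unipotent radical turns the limit map into a monotone real function, whose increments are comparable to the terms of the Poincar\'e series. The theorem then follows by comparing lengths and areas. We use neither the theory of Anosov and transverse representations nor a doubling construction.
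\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two families of surface group representations lie at the origin of higher Teichm\"uller theory. The first consists of the Hitchin representations \cite{Hit}, whose geometry was uncovered by Labourie \cite{Lab} and Fock--Goncharov \cite{FG}. The second consists of the maximal representations of Burger--Iozzi--Wienhard \cite{BIW}. In both cases the circle at infinity is mapped to a flag manifold in a way that respects the cyclic order. Guichard--Wienhard \cite{GW} isolated the Lie theory behind this as \emph{$\Theta$-positivity}, and the resulting representations were studied in \cite{GLW,BGLPW}.

For a Fuchsian group $\Gamma$, it is classical that the exponent of convergence is at most one, with equality for lattices. Beardon \cite{Bea71} showed that it is smaller than one for finitely generated groups of the second kind. Yao \cite{Yao} proved that the same three statements hold for each root in $\Theta$ and each $\Theta$-positive representation of $\Gamma$. The purpose of this paper is to give a short and direct proof of Yao's theorem.

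Our standing hypotheses are those of \cite{Yao}:
\begin{enumerate}
\item $G$ is a non-compact simple Lie group, with finitely many components and a $\Theta$-positive structure.
\item The center of $G^\circ$ is finite.
\item $G$ acts trivially on the Dynkin diagram of its restricted root system.
\end{enumerate}

\subsection{Critical Exponent Rigidity}

Let $\Gamma\subset\mathsf{PSL}(2,\R)$ be discrete and non-elementary, with limit set $\Lambda\subset S^1$. Write $\kappa$ for the Cartan projection of $G$. Given $\rho:\Gamma\to G$ and $\alpha\in\Theta$, put
\[
Q^\alpha_\rho(s)=\sum_{\gamma\in\Gamma}e^{-s\alpha(\kappa(\rho(\gamma)))},\qquad
\delta^\alpha_\rho(\Gamma)=\inf\{s>0\mid Q^\alpha_\rho(s)<\infty\}.
\]

\begin{theorem}[{Yao \cite[Theorem 1.2]{Yao}}]\label{main}
Suppose that $\rho:\Gamma\to G$ is $\Theta$-positive and $\alpha\in\Theta$. Then:
\begin{enumerate}
\item $\delta^\alpha_\rho(\Gamma)\le 1$.
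\item $\delta^\alpha_\rho(\Gamma)=1$ when $\Gamma$ is a lattice.
\item $\delta^\alpha_\rho(\Gamma)<1$ when $\Gamma$ is geometrically finite and is not a lattice.
\end{enumerate}
\end{theorem}

We prove it in the following slightly more precise form. It implies Theorem~\ref{main}, because a geometrically finite group with $\Lambda=S^1$ is a lattice.

\begin{theorem}\label{sharp}
Suppose that $\rho:\Gamma\to G$ is $\Theta$-positive and $\alpha\in\Theta$. Then:
\begin{enumerate}
\item There is $C$ such that $\#\{\gamma\in\Gamma\mid\alpha(\kappa(\rho(\gamma)))\le T\}\le Ce^T$ for all $T\ge0$.
\item If $\Gamma$ is a lattice, then $Q^\alpha_\rho(1)=\infty$.
\item If $\Lambda\ne S^1$, then $Q^\alpha_\rho(1)<\infty$. If in addition $\Gamma$ is geometrically finite, then $Q^\alpha_\rho(s)<\infty$ for some $s<1$.
\end{enumerate}
\end{theorem}

Here is the idea. The flags transverse to a given flag form a copy of a unipotent group. In the abelianization of this group, $G$ acts by affine maps and the limit map moves along a convex cone. Each $a\in\Lambda$ thus yields a monotone function $f_a:\Lambda-\{a\}\to\R$. We show that, for $\gamma$ and $p,q\in\Lambda$ in general position with respect to $a$,
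\[
|f_a(\gamma p)-f_a(\gamma q)|\asymp e^{-\alpha(\kappa(\rho(\gamma)^{-1}))}.
\]
Item (1) is then a packing estimate for rectangles in the plane, and item (2) is the Borel--Cantelli lemma. In item (3), convergence at $s=1$ holds because the gaps of $\Lambda$ are disjoint, and submultiplicativity improves this to some $s<1$.

\medskip
\textbf{Comparison with Previous Works:}

For closed surfaces, Theorem~\ref{main} is due to Potrie--Sambarino \cite{PS} in the Hitchin case, and to Pozzetti--Sambarino--Wienhard \cite{PSW} for maximal representations and for $\mathsf{SO}(p,q)$. Canary--Zhang--Zimmer \cite{CZZ} treated Hitchin representations of general Fuchsian groups. To our knowledge, \cite{Yao} contains the only earlier proof in full generality.

That proof first shows that $\rho$ is $\Theta$-transverse. It then establishes a \emph{regular distortion property} for Riemannian distances between flags, using the parametrization of the positive semigroup and estimates on its tangent cone. Item (2) is deduced from a Hausdorff dimension bound in \cite{CZZ}. Item (3) is obtained by doubling $\rho$, extending the limit map with a theorem of Flamm--Tholozan--Wang--Zhang \cite{FTWZ}, and applying an entropy drop theorem from \cite{CZZ}. None of these results is used here. From the theory of positivity we need only the definitions and the elementary facts recalled in Section~\ref{sec:pos}.

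Several of our ingredients do have precedents. Monotonicity along a cone goes back to Burger--Iozzi--Labourie--Wienhard \cite[Lemma 8.10]{BILW}. The additivity of $\pi_\alpha$ below is the ``formal group law'' of \cite{Yao}, Lemma~\ref{cone} is a variant of a lemma in \cite[Section 3.1]{Yao}, and Proposition~\ref{key} plays the role of the regular distortion property. The saving comes from measuring increments in the abelianization, where the transformation rule is exact, and from using the Cartan decomposition of the Levi subgroup. A related qualitative statement on Levi elements, for the positive semigroup of $G$, appears in \cite{GW2}. Corollary~\ref{submult} corresponds to \cite[Lemma 6.6]{CZZ}, and Jordan forms are a standard tool for cusps (see for instance \cite{BCKM}). The counting arguments are modelled on the classical ones for Fuchsian groups \cite{Bea71,Sul}. We do not discuss the results of \cite{Yao} on ergodic components and Hausdorff dimension; see also \cite{Yao2} for the latter.

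\medskip
\textbf{Outline of the Paper:}

Section~\ref{sec:prelim} collects standard facts on Lie groups and Fuchsian groups. Section~\ref{sec:pos} recalls $\Theta$-positivity and constructs the functions $f_a$. The distortion estimate is proved in Section~\ref{sec:dist}. Section~\ref{sec:upper} contains the proofs of Theorem~\ref{sharp}~(1) and (2), and Section~\ref{sec:drop} that of (3).

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on $\rho$, on the choices fixed along the way, and on any parameter shown as a subscript. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

\subsection{Semisimple Lie Groups}

We refer to \cite[Chapter VII]{Kna} for the structure theory. Fix a maximal compact subgroup $K$, a Cartan subspace $\mathfrak a$ and a set $\Delta\supset\Theta$ of simple restricted roots. Equip $\mathfrak g$ with the usual $K$-invariant inner product, for which the root spaces $\mathfrak g_\beta$ are orthogonal. For every compact $E\subset G$ we have \cite{Ben}
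\begin{equation}\label{kappa}
\|\kappa(hgh')-\kappa(g)\|\lesssim_E 1\qquad(g\in G,\ h,h'\in E).
\end{equation}
Hence Theorem~\ref{sharp} is insensitive to replacing $\Gamma$ by a subgroup of finite index. Doing so and composing $\rho$ with $\Ad$, we assume from now on that \emph{$G$ is connected and adjoint}.

Let $P$ and $P^{opp}$ be the standard opposite parabolic subgroups of type $\Theta$. Let $L=P\cap P^{opp}$, and let $U=\exp\mathfrak u$ be the unipotent radical of $P$, so that $P=U\rtimes L$. The group $K$ acts transitively on $\mathcal F_\Theta=G/P$. Since $G$ has a $\Theta$-positive structure, $P^{opp}$ is conjugate to $P$ \cite[Remark 3.5]{GW}. So $P$ and $P^{opp}$ are the stabilizers of two flags $F_+,F_-\in\mathcal F_\Theta$. The map $u\mapsto uF_-$ is a homeomorphism from $U$ onto the set of flags transverse to $F_+$.

For $\alpha\in\Theta$, let $\mathfrak u_\alpha$ be the sum of the root spaces $\mathfrak g_\beta$ with $\beta\in\alpha+\operatorname{Span}(\Delta-\Theta)$. The decomposition
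\[
\mathfrak u=[\mathfrak u,\mathfrak u]\oplus\bigoplus_{\alpha\in\Theta}\mathfrak u_\alpha
\]
is $L$-invariant \cite{Kos}. Let $\pi_\alpha(u)$ be the $\mathfrak u_\alpha$-component of $\log u$. By the Baker--Campbell--Hausdorff formula, $\pi_\alpha:U\to\mathfrak u_\alpha$ is a surjective homomorphism. It satisfies $\pi_\alpha(\ell u\ell^{-1})=\Ad(\ell)\pi_\alpha(u)$ for $\ell\in L$.

The Cartan decomposition of the reductive group $L$ lets us write, for any $\ell\in L$,
\begin{equation}\label{levi}
\ell^{-1}=m\exp(H)m',\qquad m,m'\in K\cap L,\quad H\in\mathfrak a,\quad \beta(H)\ge0\ \text{ for }\beta\in\Delta-\Theta .
\end{equation}
Every root occurring in $\mathfrak u_\alpha$ is $\alpha$ plus a non-negative combination of $\Delta-\Theta$. The operator norm of $\Ad(\ell)$ on $\mathfrak u_\alpha$ is therefore
\begin{equation}\label{norm}
\big\|\Ad(\ell)|_{\mathfrak u_\alpha}\big\|=e^{-\alpha(H)}.
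\end{equation}

Finally, a simple root is a singular value gap \cite[Section 3]{GGKW}: for each $\alpha$ there is a representation $\tau$ of $G$ on a Euclidean space such that
\begin{equation}\label{tits}
e^{-\alpha(\kappa(g))}=\|{\wedge^2}\tau(g)\|\,/\,\|\tau(g)\|^2\qquad(g\in G).
\end{equation}

\subsection{Fuchsian Groups}\label{fuchs}

We use the Poincar\'e disc $\D\subset\mathbb C$, with hyperbolic distance $d$ and origin $o$, and we set $d_\gamma=d(o,\gamma o)$. After conjugating $\Gamma$, we assume that $o$ lies in the convex hull of $\Lambda$. For $y\in S^1$, the arc $S^1-\{y\}$ is ordered counterclockwise.

A tuple in $S^1$ is \emph{$\eps$-separated} if its entries are at mutual Euclidean distance at least $\eps$. Since $\Gamma$ acts properly on distinct triples, the set
\[
\Phi(\eps)=\{\gamma\in\Gamma\mid\gamma\text{ maps some $\eps$-separated triple to an $\eps$-separated triple}\}
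\]
is finite. The set $\Lambda$ is perfect, and is nowhere dense unless it equals $S^1$. Fix five \emph{marked points} in $\Lambda$, and $\eps_0\in(0,1)$ such that they are $2\eps_0$-separated. Any point of $\overline\D$ is at distance at least $\eps_0$ from four of them. In particular, $\Gamma$ is the union of the sets
\[
\Gamma_a=\{\gamma\in\Gamma\mid |a-\gamma o|\ge\eps_0\}
\]
as $a$ runs over the marked points.

\begin{lemma}\label{mob}
Let $\gamma,\eta\in\Gamma$ and $x,y\in S^1$.
\begin{enumerate}
\item $|\gamma x-\gamma y|\ge\frac12|\gamma y-\gamma o|\,|x-y|$.
\item If $d_\gamma+d_\eta\le d_{\gamma\eta}+R$, then both $|\gamma\eta y-\gamma o|$ and $|\eta y-\eta o|$ are at least $\frac14e^{-R/2}|\gamma\eta y-\gamma\eta o|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\gamma'(y)|=|\gamma y-\gamma o|^2/(1-|\gamma o|^2)$ and $e^{-d_\gamma}=(1-|\gamma o|)/(1+|\gamma o|)$. Hence $|\gamma'|\ge e^{-d_\gamma}$ on $S^1$, and
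\[
\tfrac14e^{d_\gamma}|\gamma y-\gamma o|^2\le|\gamma'(y)|\le e^{d_\gamma}|\gamma y-\gamma o|^2 .
\]
Item (1) now follows from the identity $|\gamma x-\gamma y|^2=|\gamma'(x)||\gamma'(y)||x-y|^2$. For (2), the chain rule gives
\[
|\gamma\eta y-\gamma o|\,|\eta y-\eta o|\ge\tfrac12e^{-R/2}|\gamma\eta y-\gamma\eta o|,
\]
and each factor on the left is at most $2$.
\end{proof}

If $\Gamma$ is geometrically finite, its convex core is the union of a compact set and finitely many cusps (see \cite[Chapter 10]{Bea83} or \cite{Bow}). Explicitly, there are $R>0$, parabolic elements $g_1,\dots,g_k\in\Gamma$ with $k\ge0$, and open horodiscs $\mathcal H_i$ based at their fixed points and disjoint from $\Gamma o$, such that:
\begin{itemize}
\item[(T1)] each point of the convex hull of $\Lambda$ lies within $R$ of $\Gamma o$, or in a $\Gamma$-translate of some $\mathcal H_i$;
\item[(T2)] each point of the horocycle $\partial\mathcal H_i$ lies within $R$ of $\langle g_i\rangle o$.
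\end{itemize}

\section{$\Theta$-positivity}\label{sec:pos}

\subsection{Convex cones}

By definition of a $\Theta$-positive structure, each $\mathfrak u_\alpha$ with $\alpha\in\Theta$ contains a non-zero $L^\circ$-invariant closed convex cone $c_\alpha$ containing no line. Its interior $\mathring c_\alpha$ is non-empty, and $c_\alpha$ and $-c_\alpha$ are the only two such cones (see \cite[Sections 3, 5 and 13]{GW}). As $L$ normalizes $L^\circ$, it follows that $\Ad(\ell)c_\alpha=\pm c_\alpha$ for all $\ell\in L$. Since $c_\alpha$ contains no line, we can fix a linear form $\lambda_\alpha$ on $\mathfrak u_\alpha$ with $\lambda_\alpha(v)\asymp\|v\|$ for $v\in c_\alpha$.

\begin{lemma}\label{cone}
Let $E\subset\mathring c_\alpha\cup-\mathring c_\alpha$ be compact. If $A$ is a linear map with $Ac_\alpha=\pm c_\alpha$ and $v\in E$, then $\|Av\|\asymp_E\|A\|$.
\end{lemma}

\begin{proof}
Changing signs, we may assume $v\in\mathring c_\alpha$ and $Ac_\alpha=c_\alpha$. There is $r>0$, depending only on $E$, such that $v\pm re\in c_\alpha$ for every unit vector $e$. Then
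\[
2r\|Ae\|\le\|A(v+re)\|+\|A(v-re)\|\lesssim 2\lambda_\alpha(Av)\lesssim\|Av\|.
\]
The reverse inequality holds because $E$ is bounded.
\end{proof}

\subsection{Positive representations}

Given a choice of the cones $c_\alpha$, let $U^{>0}$ be the interior in $U$ of the semigroup generated by the sets $\exp(c_\alpha)$, $\alpha\in\Theta$. The homomorphism $\pi_\alpha$ maps this semigroup into $c_\alpha$, and it is an open map. So
\begin{equation}\label{open}
\pi_\alpha(U^{>0})\subset\mathring c_\alpha .
\end{equation}

\begin{definition}[{\cite[Section 13]{GW}}]
A tuple of at least three flags is \emph{positive} if, for some choice of the cones, it has the form
\[
g\,(F_+,u_1F_-,\dots,u_nF_-),\qquad g\in G,\quad u_i\in U,\quad u_{i+1}^{-1}u_i\in U^{>0}.
\]
A representation $\rho:\Gamma\to G$ is \emph{$\Theta$-positive} if some continuous $\rho$-equivariant map $\xi:\Lambda\to\mathcal F_\Theta$ takes cyclically ordered tuples to positive tuples.
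\end{definition}

One may equivalently fix the cones and let $g$ be any automorphism of $\mathfrak g$ acting trivially on the Dynkin diagram, as is done in \cite{Yao}; see \cite[Proposition 5.2 and Corollary 5.3]{GW}. We fix $\rho$ and $\xi$ for the rest of the paper.

\subsection{Monotone coordinates}

For each $y\in\Lambda$, choose $k_y\in K$ with $\xi(y)=k_yF_+$. No continuity in $y$ is required. If $x\in\Lambda-\{y\}$, then $\xi(x)$ is transverse to $\xi(y)$, so there is a unique $u_y(x)\in U$ with
\[
\xi(x)=k_y\,u_y(x)F_- .
\]
For $\alpha\in\Theta$, define continuous maps on $\Lambda-\{y\}$ by
\[
X^\alpha_y(x)=\pi_\alpha(u_y(x))\in\mathfrak u_\alpha,\qquad f^\alpha_y(x)=\lambda_\alpha(X_y^\alpha(x))\in\R .
\]

\begin{lemma}\label{mono}
Let $\alpha\in\Theta$ and $\eps>0$. All points below are in $\Lambda$.
\begin{enumerate}
\item For fixed $y$, the vectors $X^\alpha_y(p)-X^\alpha_y(q)$ with $p<q$ all lie in $\mathring c_\alpha$, or all lie in $-\mathring c_\alpha$. In particular $f^\alpha_y$ is strictly monotone, and $|f^\alpha_y(p)-f^\alpha_y(q)|\asymp\|X^\alpha_y(p)-X^\alpha_y(q)\|$.
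\item The elements $u_y(x)$ with $|x-y|\ge\eps$ lie in a compact subset of $U$.
\item The vectors $X^\alpha_y(p)-X^\alpha_y(q)$ with $(y,p,q)$ $\eps$-separated lie in a compact subset of $\mathring c_\alpha\cup-\mathring c_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1<\dots<x_n$ in $\Lambda-\{y\}$. By positivity we can write
\[
k_y^{-1}\big(\xi(y),\xi(x_1),\dots,\xi(x_n)\big)=g\,(F_+,u_1F_-,\dots,u_nF_-)
\]
as in the definition. Then $g$ fixes $F_+$, so $g=u\ell$ with $u\in U$ and $\ell\in L$. Hence $u_y(x_i)=u\ell u_i\ell^{-1}$, and
\[
X^\alpha_y(x_i)-X^\alpha_y(x_{i+1})=\Ad(\ell)\,\pi_\alpha(u_{i+1}^{-1}u_i).
\]
By \eqref{open}, these vectors all lie in the same one of the two cones $\pm\mathring c_\alpha$, and so do their sums. Any two pairs $p<q$ and $p'<q'$ belong to a common tuple, which proves (1).

The set of pairs $(k,y)\in K\times\Lambda$ with $kF_+=\xi(y)$ is compact. The solution $u$ of $\xi(x)=kuF_-$ depends continuously on $(k,y,x)$ as long as $x\ne y$, and (1) holds for every choice of $k$. This gives (2) and (3).
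\end{proof}

\section{The distortion estimate}\label{sec:dist}

For $\gamma\in\Gamma$ and $y\in\Lambda$, the element $k_{\gamma y}^{-1}\rho(\gamma)k_y$ belongs to $P$. Let $\ell(\gamma,y)$ be its image under the homomorphism $P\to P/U=L$, and put
\[
N_\alpha(\gamma,y)=\big\|\Ad(\ell(\gamma,y))|_{\mathfrak u_\alpha}\big\|,\qquad w_\alpha(\gamma)=e^{-\alpha(\kappa(\rho(\gamma)^{-1}))}\in(0,1].
\]
Inversion permutes $\Gamma$, so $Q^\alpha_\rho(s)=\sum_\gamma w_\alpha(\gamma)^s$. Since $\ell(\gamma\eta,y)=\ell(\gamma,\eta y)\ell(\eta,y)$, we have
\begin{equation}\label{cocycle}
N_\alpha(\gamma\eta,y)\le N_\alpha(\gamma,\eta y)\,N_\alpha(\eta,y).
\end{equation}

For $x\in\Lambda-\{y\}$, the element $k_yu_y(x)$ sends $(F_+,F_-)$ to $(\xi(y),\xi(x))$. Thus $(k_{\gamma y}u_{\gamma y}(\gamma x))^{-1}\rho(\gamma)k_yu_y(x)$ fixes $F_+$ and $F_-$, and so lies in $L$. Reducing modulo $U$ shows that it equals $\ell(\gamma,y)$. In other words,
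\begin{equation}\label{frame}
\rho(\gamma)=k_{\gamma y}\,u_{\gamma y}(\gamma x)\;\ell(\gamma,y)\;u_y(x)^{-1}k_y^{-1}.
\end{equation}
Comparing the cases $x=p$ and $x=q$, we find that $\ell(\gamma,y)$ conjugates $u_y(q)^{-1}u_y(p)$ to $u_{\gamma y}(\gamma q)^{-1}u_{\gamma y}(\gamma p)$. Applying $\pi_\alpha$ gives
\begin{equation}\label{affine}
X^\alpha_{\gamma y}(\gamma p)-X^\alpha_{\gamma y}(\gamma q)=\Ad(\ell(\gamma,y))\big(X^\alpha_y(p)-X^\alpha_y(q)\big).
\end{equation}

\begin{proposition}\label{key}
Let $(y,p,q)$ be an $\eps$-separated triple in $\Lambda$, and let $\gamma\in\Gamma$ satisfy $|\gamma y-\gamma o|\ge\eps$. Then for every $\alpha\in\Theta$,
\[
w_\alpha(\gamma)\ \asymp_\eps\ N_\alpha(\gamma,y)\ \asymp_\eps\ |f^\alpha_{\gamma y}(\gamma p)-f^\alpha_{\gamma y}(\gamma q)| .
\]
Moreover, $|f^\alpha_{\gamma y}(\gamma p)|\lesssim_\eps1$ and $|f^\alpha_{\gamma y}(\gamma q)|\lesssim_\eps1$.
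\end{proposition}

\begin{proof}
The second comparison follows from \eqref{affine}, Lemma~\ref{cone} and Lemma~\ref{mono}~(1),~(3).

By Lemma~\ref{mob}~(1), the points $\gamma p$ and $\gamma q$ are at distance at least $\eps^2/2$ from $\gamma y$. So Lemma~\ref{mono}~(2) shows that $u_y(p)$, $u_{\gamma y}(\gamma p)$ and $u_{\gamma y}(\gamma q)$ lie in a compact set depending only on $\eps$. This proves the last assertion. Together with the second comparison, it gives $N_\beta(\gamma,y)\lesssim_\eps1$ for \emph{every} $\beta\in\Theta$.

Now write $\ell(\gamma,y)^{-1}=m\exp(H)m'$ as in \eqref{levi}. By \eqref{norm}, $e^{-\beta(H)}=N_\beta(\gamma,y)\lesssim_\eps1$ for $\beta\in\Theta$, while $\beta(H)\ge0$ for $\beta\in\Delta-\Theta$. Let $H^+$ be the point of the closed Weyl chamber defined by $\beta(H^+)=\max(\beta(H),0)$ for all $\beta\in\Delta$. Then $\|H-H^+\|\lesssim_\eps1$. By \eqref{frame} with $x=p$, it follows that $\rho(\gamma)^{-1}=h\exp(H^+)h'$, where $h$ and $h'$ lie in a compact set depending only on $\eps$. Hence \eqref{kappa} yields
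\[
w_\alpha(\gamma)\asymp_\eps e^{-\alpha(H^+)}\asymp_\eps e^{-\alpha(H)}=N_\alpha(\gamma,y).\qedhere
\]
\end{proof}

From now on we fix $\alpha\in\Theta$ and drop it from the notation $w$, $N$, $f_y$. Taking $y=\gamma^{-1}a$ in Proposition~\ref{key}, we obtain:

\begin{corollary}\label{length}
Let $a\in\Lambda$, $\gamma\in\Gamma_a$ and $0<\eps\le\eps_0$. If $(\gamma^{-1}a,p,q)$ is an $\eps$-separated triple in $\Lambda$, then the interval with endpoints $f_a(\gamma p)$ and $f_a(\gamma q)$ has length $\asymp_\eps w(\gamma)$. It is contained in $[-M_\eps,M_\eps]$, where $M_\eps$ depends only on $\eps$.
\end{corollary}

\begin{corollary}\label{submult}
If $\gamma,\eta\in\Gamma$ satisfy $d_\gamma+d_\eta\le d_{\gamma\eta}+R$, then $w(\gamma\eta)\lesssim_R w(\gamma)w(\eta)$.
\end{corollary}

\begin{proof}
Choose a marked point $a$ with $\gamma\eta\in\Gamma_a$, and let $y=(\gamma\eta)^{-1}a$. Every point of $\Lambda$ forms an $\eps_0$-separated triple with two marked points. So by Lemma~\ref{mob}~(2), Proposition~\ref{key} applies to each of $(\gamma\eta,y)$, $(\gamma,\eta y)$ and $(\eta,y)$, with $\eps=\frac14e^{-R/2}\eps_0$. The claim is now \eqref{cocycle}.
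\end{proof}

\section{The upper bound and the case of lattices}\label{sec:upper}

In this section and the next, $a$ is a marked point and $f=\pm f_a$, with the sign chosen so that $f$ is increasing.

\begin{proof}[Proof of Theorem~\ref{sharp}~(1)]
Let $A_n=\{\gamma\in\Gamma_a\mid e^{-n-1}<w(\gamma)\le e^{-n}\}$. The five sets $\Gamma_a$ cover $\Gamma$, so it suffices to prove that $\#A_n\lesssim e^n$ for $n\ge0$.

Given $\gamma\in\Gamma_a$, choose four marked points at distance at least $\eps_0$ from $\gamma^{-1}a$. Label them $p_1<p_2<p_3<p_4$ in the order of $S^1-\{\gamma^{-1}a\}$, and consider the rectangle
\[
B_\gamma=[f(\gamma p_1),f(\gamma p_2)]\times[f(\gamma p_3),f(\gamma p_4)]\subset\R^2 .
\]

These rectangles have bounded overlap. Indeed, suppose that $B_\gamma$ meets $B_\eta$, and let $q_1,\dots,q_4$ be the points chosen for $\eta$. Since $f$ is strictly increasing, the arcs $\gamma[p_1,p_2]$ and $\eta[q_1,q_2]$ share a point $x$, and the arcs $\gamma[p_3,p_4]$ and $\eta[q_3,q_4]$ share a point $x'$. Any arc joining two entries of $\gamma^{-1}(a,x,x')$ contains two of the points $\gamma^{-1}a,p_1,\dots,p_4$, so this triple is $\eps_0$-separated. The same holds for $\eta^{-1}(a,x,x')$. Therefore $\gamma^{-1}\eta$ lies in the finite set $\Phi(\eps_0)$.

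If $\gamma\in A_n$, Corollary~\ref{length} shows that $B_\gamma$ has area $\asymp e^{-2n}$ and lies in the strip
\[
\{(t,t')\mid |t|\le M_{\eps_0},\ |t-t'|\le Ce^{-n}\},
\]
where $C$ is independent of $n$ and $\gamma$. This strip has area $\asymp e^{-n}$. Hence $\#A_n\cdot e^{-2n}\lesssim e^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}~(2)]
Here $\Lambda=S^1$. Let $R$ be as in (T1) and (T2), and put $\eps=\min(\eps_0,2/\cosh R)$. For $\gamma\in\Gamma_a$, consider the arc
\[
I_\gamma=\{x\in S^1\mid |\gamma^{-1}x-\gamma^{-1}a|\ge\eps\}.
\]
Its endpoints are $\gamma p$ and $\gamma q$, where $(\gamma^{-1}a,p,q)$ is $\eps$-separated. By Corollary~\ref{length}, the interval $f(I_\gamma)$ has length $\asymp w(\gamma)$.

Let $I=\{x\in S^1\mid|x-a|>\eps_0\}$, and suppose that $x\in I$ is not a parabolic fixed point. The geodesic from $a$ to $x$ leaves every translate of an $\mathcal H_i$ that it meets. By (T1) and (T2), it therefore passes within $R$ of a sequence of orbit points $\gamma_no$ converging to $x$. For large $n$ we have $\gamma_n\in\Gamma_a$. The geodesic from $\gamma_n^{-1}a$ to $\gamma_n^{-1}x$ passes within $R$ of $o$, so its endpoints are at distance at least $2/\cosh R$. Thus $x\in I_{\gamma_n}$.

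As $f$ is continuous and strictly increasing, $f(I)$ is an interval of positive length. We have shown that all but countably many of its points lie in infinitely many of the intervals $f(I_\gamma)$. By the Borel--Cantelli lemma, $\sum_{\gamma\in\Gamma_a}w(\gamma)=\infty$.
\end{proof}

\section{Groups of the second kind}\label{sec:drop}

Throughout this section $\Lambda\ne S^1$. A \emph{gap} is a component of $S^1-\Lambda$.

\begin{proposition}\label{conv}
$\sum_{\gamma\in\Gamma}w(\gamma)<\infty$.
\end{proposition}

\begin{proof}
It suffices to sum over $\Gamma_a$. Fix two gaps with disjoint closures, and $\eps\le\eps_0$ such that their four endpoints are $2\eps$-separated. For each $\gamma\in\Gamma_a$, one of these two gaps, say $(p_\gamma,q_\gamma)$, has the property that $(\gamma^{-1}a,p_\gamma,q_\gamma)$ is $\eps$-separated. By Corollary~\ref{length}, the open interval $J_\gamma=(f(\gamma p_\gamma),f(\gamma q_\gamma))$ has length $\asymp w(\gamma)$ and lies in $[-M_\eps,M_\eps]$.

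If $J_\gamma$ meets $J_\eta$, then by monotonicity the gaps $\gamma(p_\gamma,q_\gamma)$ and $\eta(p_\eta,q_\eta)$ coincide. In that case $\gamma^{-1}\eta$ maps $(\eta^{-1}a,p_\eta,q_\eta)$ to $(\gamma^{-1}a,p_\gamma,q_\gamma)$, and so belongs to $\Phi(\eps)$. The total length of the intervals $J_\gamma$ is thus at most $2M_\eps\cdot\#\Phi(\eps)$.
\end{proof}

\begin{lemma}\label{cyclic}
If $g\in\Gamma$ has infinite order, then $w(g^n)\lesssim_g n^{-2}$ for all $n\ne0$.
\end{lemma}

\begin{proof}
Replacing $g$ by its inverse if necessary, we only need to treat $n\ge1$. By the Jordan normal form, every invertible matrix $A$ satisfies $\|A^n\|\asymp_A r^nn^j$ for some $r>0$ and some integer $j$. So \eqref{tits} gives $w(g^n)\asymp_g r^nn^j$, again with $r>0$ and $j\in\mathbb Z$. This sequence is summable by Proposition~\ref{conv}. Hence either $r<1$, or $r=1$ and $j\le-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}~(3)]
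The first assertion is Proposition~\ref{conv}. Now assume that $\Gamma$ is geometrically finite, and take $R$, $g_i$ and $\mathcal H_i$ as in Section~\ref{fuchs}. Put $g_0=\mathrm{id}$. Let $C\ge1$ be the constant of Corollary~\ref{submult} for the parameter $2R$. By Proposition~\ref{conv}, we can fix $T\ge R$ such that $\sum_{d_\eta\ge T-R}w(\eta)<1/(2C)$. Define
\[
B=\{\eta\in\Gamma\mid d_\eta\ge T-R\}\ \cap\ \{\eta_0g_i^n\mid d_{\eta_0}\le T+R,\ 0\le i\le k,\ n\in\mathbb Z\}.
\]
This set is contained in finitely many cosets $\eta_0\langle g_i\rangle$, so $\sum_{\eta\in B}w(\eta)^{2/3}<\infty$ by Lemma~\ref{cyclic} and \eqref{kappa}. By dominated convergence, there is $s\in(2/3,1)$ with
\begin{equation}\label{half}
C\sum_{\eta\in B}w(\eta)^s\le\tfrac12 .
\end{equation}

We claim that for every $\gamma\in\Gamma$ with $d_\gamma>T$, there are $\eta\in B$ and a point $z'$ on the segment $[o,\gamma o]$ such that
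\[
d(o,z')\ge T\qquad\text{and}\qquad d(z',\eta o)\le R.
\]
Let $z$ be the point of the segment at distance $T$ from $o$. If $z$ is within $R$ of an orbit point $\eta o$, take $z'=z$. Otherwise, by (T1), $z$ lies in a horodisc $\eta_0\mathcal H_i$, which contains neither $o$ nor $\gamma o$. The segment enters this horodisc before $z$, and leaves it at a point $z'$ after $z$. By (T2), after multiplying $\eta_0$ on the right by a power of $g_i$, we may assume that $\eta_0o$ is within $R$ of the entry point. Then $d_{\eta_0}\le T+R$. By (T2) again, $z'$ is within $R$ of $\eta o$ for some $\eta=\eta_0g_i^n$. In both cases $d_\eta\ge T-R$, so $\eta\in B$ and the claim is proved.

The triangle inequality now gives $d_{\eta^{-1}\gamma}\le d_\gamma-T+R\le d_\gamma$ and $d_\eta+d_{\eta^{-1}\gamma}\le d_\gamma+2R$. By Corollary~\ref{submult},
\[
w(\gamma)^s\le C\,w(\eta)^s\,w(\eta^{-1}\gamma)^s .
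\]
Let $S(t)=\sum_{d_\gamma\le t}w(\gamma)^s$, which is a finite sum. The pair $(\eta,\eta^{-1}\gamma)$ determines $\gamma$. So summing the last inequality over $T<d_\gamma\le t$ and using \eqref{half}, we obtain
\[
S(t)\le S(T)+\tfrac12S(t).
\]
Thus $S(t)\le2S(T)$ for all $t$, and $Q^\alpha_\rho(s)<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bea71} A.~F. Beardon, \emph{Inequalities for certain Fuchsian groups}, Acta Math. \textbf{127} (1971), 221--258.

\bibitem{Bea83} A.~F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{Ben} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem{BGLPW} J.~Beyrer, O.~Guichard, F.~Labourie, B.~Pozzetti and A.~Wienhard, \emph{Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.

\bibitem{Bow} B.~H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. \textbf{113} (1993), 245--317.

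\bibitem{BCKM} H.~Bray, R.~Canary, L.-Y. Kao and G.~Martone, \emph{Counting, equidistribution and entropy gaps at infinity with applications to cusped Hitchin representations}, arXiv:2102.08552.

\bibitem{BILW} M.~Burger, A.~Iozzi, F.~Labourie and A.~Wienhard, \emph{Maximal representations of surface groups: symplectic Anosov structures}, Pure Appl. Math. Q. \textbf{1} (2005), 543--590.

\bibitem{BIW} M.~Burger, A.~Iozzi and A.~Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. \textbf{172} (2010), 517--566.

\bibitem{CZZ} R.~Canary, T.~Zhang and A.~Zimmer, \emph{Entropy rigidity for cusped Hitchin representations}, arXiv:2201.04859.

\bibitem{FTWZ} X.~Flamm, N.~Tholozan, T.~Wang and T.~Zhang, \emph{Positive representations over real closed fields}, arXiv:2601.05102.

\bibitem{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006), 1--211.

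\bibitem{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. \textbf{21} (2017), 485--584.

\bibitem{GLW} O.~Guichard, F.~Labourie and A.~Wienhard, \emph{Positivity and representations of surface groups}, arXiv:2106.14584.

\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Generalizing Lusztig's total positivity}, Invent. Math. \textbf{239} (2025); arXiv:2208.10114.

\bibitem{GW2} O.~Guichard and A.~Wienhard, \emph{Generalizing Lusztig's total positivity II: geometric properties}, arXiv:2606.10761.

\bibitem{Hit} N.~Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992), 449--473.

\bibitem{Kna} A.~W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Kos} B.~Kostant, \emph{Root systems for Levi factors and Borel--de Siebenthal theory}, in Symmetry and spaces, Progr. Math. 278, Birkh\"auser, 2010.

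\bibitem{Lab} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{PS} R.~Potrie and A.~Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. \textbf{209} (2017), 885--925.

\bibitem{PSW} B.~Pozzetti, A.~Sambarino and A.~Wienhard, \emph{Anosov representations with Lipschitz limit set}, Geom. Topol. \textbf{27} (2023); arXiv:1910.06627.

\bibitem{Sul} D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES \textbf{50} (1979), 171--202.

\bibitem{Yao} Z.~Yao, \emph{Critical exponent rigidity for $\Theta$-positive representations}, arXiv:2505.17559.

\bibitem{Yao2} Z.~Yao, \emph{Hausdorff dimension of Anosov subgroups' limit sets with special self-affine complexity}, arXiv:2604.18365.

\end{thebibliography}

\end{document}
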